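\documentclass[11pt]{article}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LY}{\mathcal{Y}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bg}{\boldsymbol{\gamma}}
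\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\hcap}{\mathrm{hcap}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Multiple SLEs and Dyson Brownian motion:\\ boundary Green's function and its asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We study multichordal $\SLE_\kappa$ with any number $n$ of curves, any link pattern and any $\kappa\in(0,8)$. We prove the conjecture of Huang, Wu and Yang that the probability for all curves to reach distance $R$ is asymptotic to a constant times $G_\alpha(\bx)R^{-n(4n+4-\kappa)/\kappa}$, where $G_\alpha$ is a ratio of partition functions. This was known for $n\le 2$. We obtain moreover an expansion to all orders in $1/R$. Its coefficients are symmetric polynomials in the marked points, and its error terms stay uniform when marked points collide. We also treat the case where the target point is an endpoint, and prove that every sub-collection of the curves has a boundary Green's function. Along the way, the Huang--Wu--Yang formula for the transition density of the driving function is extended from $\kappa\le4$ to $\kappa<8$.
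\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the probability that all curves of a multiple Schramm--Loewner evolution (SLE) pass close to one boundary point. We work in the upper half-plane $\HH$ and place that point at $\infty$. Let
\[\LX_p=\{\bx\in\R^p: x_1<\cdots<x_p\},\]
let $|\bx|$ be the Euclidean norm, and let $B_R=\{z\in\mathbb{C}:|z|<R\}$. Write $\mathrm{LP}_n$ for the set of link patterns, that is, planar pairings of $\{1,\ldots,2n\}$.

Throughout, we fix $\kappa\in(0,8)$, $p\ge2$, $n=\lceil p/2\rceil$ and $\alpha\in\mathrm{LP}_n$. For even $p$, the marked points are the coordinates of $\bx\in\LX_p$. For odd $p$, we add the marked point $x_{2n}=\infty$.

\begin{definition}[Multichordal SLE]
We denote by $\QQ_\alpha(\bx)$ the law of non-crossing curves $\bg=(\gamma^1,\ldots,\gamma^n)$ in $\overline\HH$ that join the marked points according to $\alpha$ and have the following property. Given all curves but one, the two endpoints of the last curve lie on the boundary of one component of the complement, and this curve is a chordal $\SLE_\kappa$ in that component.
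\end{definition}

This law exists and is unique, by~\cite{PW19,BPW21} for $\kappa\le4$ and by~\cite{Zha24,AHSY23,FLPW24} for $\kappa\in(4,8)$. Let $\LZ_\alpha$ be its pure partition function (see Section~\ref{subsec::pre}), and set
\begin{equation}\label{eqn::Green}
G_\alpha(\bx)=\frac{\LZ_p(\bx)}{\LZ_\alpha(\bx)},\qquad \LZ_p(\bx)=\prod_{1\le i<j\le p}(x_j-x_i)^{2/\kappa},\qquad A_p=\frac{\lfloor p/2\rfloor\,(4\lceil p/2\rceil+4-\kappa)}{\kappa}.
\end{equation}
The function $G_\alpha$ is homogeneous of degree $A_p$, and $A_{2n}$ is the half-plane arm exponent $A_{2n}^+$ of~\cite{HWY23}.

For $\kappa\le4$ and $p=2n$, Huang, Wu and Yang~\cite{HWY23} identified the driving function of $\bg$ as a Doob transform of Dyson Brownian motion. They deduced that all curves have half-plane capacity at least $R^2$ with probability comparable to $G_\alpha(\bx)R^{-A_{2n}}$. They conjectured~\cite[Eq.~(5.2)]{HWY23} that, for some constant in $(0,\infty)$,
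\begin{equation}\label{eqn::conjecture}
\QQ_\alpha(\bx)\left[\gamma^j\cap\partial B_R\ne\emptyset,\ \forall 1\le j\le n\right]\sim \mathrm{const}\cdot G_\alpha(\bx)R^{-A_{2n}},\qquad\text{as }R\to\infty,
\end{equation}
and proved a lower bound of this order. For $\kappa\in(0,8)$, the relation~\eqref{eqn::conjecture} is due to Lawler~\cite{Law15} when $n=1$ and to Zhan~\cite{Zha19} when $n=2$. Zhan also treated $p=3$. We are not aware of an earlier proof for any $n\ge3$. Our results are the following.
\begin{itemize}
\item We grow the curves simultaneously for all $\kappa\in(0,8)$, although they may touch each other, and find the transition density of the driving function (Theorem~\ref{thm::density}).
\item We prove~\eqref{eqn::conjecture} for all $n$, $\alpha$ and $\kappa\in(0,8)$, together with an expansion to every order (Theorem~\ref{thm::expansion}). This is the main result.
\item We obtain the Green's function of an arbitrary sub-collection of the curves (Theorem~\ref{thm::subset}).
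\end{itemize}

\subsection{Transition density for $\kappa\in(0,8)$}

For $1\le j\le p$, the \emph{strand} $\eta^j$ is the curve of $\bg$ with endpoint $x_j$, oriented away from $x_j$. Dyson Brownian motion with parameter $\beta=8/\kappa$ is the solution to
\begin{equation}\label{eqn::Dyson}
\ud X^j_t=\sqrt\kappa\,\ud B^j_t+\sum_{\ell\ne j}\frac{4\,\ud t}{X^j_t-X^\ell_t},\qquad 1\le j\le p,
\end{equation}
where $(B^1,\ldots,B^p)$ is a Brownian motion in $\R^p$. Since $\beta>1$, it stays in $\LX_p$ forever~\cite[Section~4.3]{AGZ10}. We write $\PP_{\bx}$ and $\E_{\bx}$ for its law and expectation, and $\mathsf Q_p(t;\bx,\by)$ for its transition density.

\begin{theorem}\label{thm::density}
Fix $\kappa\in(0,8)$, $p\ge2$ and $\alpha\in\mathrm{LP}_n$. Under $\QQ_\alpha(\bx)$, the $p$ strands can be grown simultaneously on a time interval $[0,T)$ so that the mapping-out function $g_t$ of the hull $K_t$ they generate satisfies
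\begin{equation}\label{eqn::Loewner}
\partial_tg_t(z)=\sum_{j=1}^p\frac{2}{g_t(z)-X^j_t},\qquad g_0(z)=z.
\end{equation}
Here $\bX$ starts from $\bx$ and solves
\begin{equation}\label{eqn::SDE}
\ud X^j_t=\sqrt\kappa\,\ud B^j_t+\kappa(\partial_j\log\LZ_\alpha)(\bX_t)\,\ud t+\sum_{\ell\ne j}\frac{2\,\ud t}{X^j_t-X^\ell_t},\qquad 1\le j\le p,
\end{equation}
and $T$ is the lifetime of this solution in $\LX_p$. The transition density of $\bX$ is
\begin{equation}\label{eqn::density}
\mathsf Q_\alpha(t;\bx,\by)=\mathsf Q_p(t;\bx,\by)\,\frac{G_\alpha(\bx)}{G_\alpha(\by)}.
\end{equation}
\end{theorem}

For $\kappa\le4$ and even $p$, this is~\cite[Theorem~1.2]{HWY23}. The step from~\eqref{eqn::SDE} to~\eqref{eqn::density} is the change of measure found there. What is added here is the construction for touching curves, with a Markov property for the whole configuration (Proposition~\ref{prop::commontime}).

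\subsection{Green's function and its asymptotic expansion}

\begin{theorem}\label{thm::expansion}
Fix $\kappa\in(0,8)$, $p\ge2$ and $\alpha\in\mathrm{LP}_n$. There exist a constant $C_\alpha\in(0,\infty)$ and, for each $k\ge1$, a symmetric homogeneous polynomial $P_{\alpha,k}$ of degree $k$ (possibly zero), depending only on $\kappa,p,\alpha$, such that the following holds. For all $m\ge1$, $\bx\in\LX_p$ and $R>8|\bx|$,
\begin{equation}\label{eqn::expansion}
\QQ_\alpha(\bx)\left[\gamma^j\cap\partial B_R\ne\emptyset,\ \forall 1\le j\le n\right]=C_\alpha G_\alpha(\bx)R^{-A_p}\left(1+\sum_{k=1}^{m-1}\frac{P_{\alpha,k}(\bx)}{R^k}+O\left(\frac{|\bx|^m}{R^m}\right)\right).
\end{equation}
The implicit constant depends only on $\kappa,p,\alpha,m$.
\end{theorem}

Taking $m=1$ proves~\eqref{eqn::conjecture} with relative error $O(|\bx|/R)$, however close the marked points are to each other. Since $P_{\alpha,1}$ is a multiple of $x_1+\cdots+x_p$, the relative error is $O(|\bx|^2/R^2)$ when this sum vanishes. That order cannot be improved in general. Indeed, for $\kappa=8/3$ and $p=2$, the restriction formula of~\cite{LSW03} shows that the probability equals
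\[1-\left(1-\frac{R^2(x_2-x_1)^2}{(R^2-x_1x_2)^2}\right)^{5/8},\]
so that $C_\alpha=5/8$, $P_{\alpha,1}=0$ and $P_{\alpha,2}=2x_1x_2+\frac{3}{16}(x_2-x_1)^2$. In general we do not compute $C_\alpha$, and we do not claim that the series converges.

The leading term transfers to other domains. Suppose that $\varphi$ maps a Jordan domain conformally onto $\HH$, sending a boundary point $z_0$ to $\infty$ and the marked points other than $z_0$ to $\bx$. Suppose also that $1/\varphi$ has a non-zero derivative at $z_0$. Then, by monotonicity in $R$, all curves come within distance $\eps$ of $z_0$ with probability $(1+o(1))\,C_\alpha G_\alpha(\bx)\,|(1/\varphi)'(z_0)|^{A_p}\eps^{A_p}$.

\subsection{Green's function for a sub-collection of curves}

Let $S\subset\alpha$ be a set of links. For odd $p$, we assume that $S$ contains the link ending at $\infty$, whose curve is unbounded in any case. Let $\bx_S\in\LX_q$ list the finite endpoints of the links in $S$. After relabeling, $S$ is itself a link pattern, so $G_S$ and $C_S$ are defined when $q\ge 2$. Let $K$ be the hull generated by the curves whose links are not in $S$, and let $g_K$ be its mapping-out function. Writing $\E_\alpha$ for the expectation under $\QQ_\alpha(\bx)$, define
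\begin{equation}\label{eqn::Green_subset}
G_{\alpha,S}(\bx)=\E_\alpha\left[G_S(g_K(\bx_S));\ \text{no coordinate of $\bx_S$ lies in }\overline K\right].
\end{equation}

\begin{theorem}\label{thm::subset}
Fix $\kappa\in(0,8)$, $\bx\in\LX_p$ and $S\subset\alpha$ as above with $q\ge2$. Then $G_{\alpha,S}(\bx)<\infty$ and, as $R\to\infty$,
\begin{equation}\label{eqn::subset}
\QQ_\alpha(\bx)\left[\text{every curve with link in $S$ meets }\partial B_R\right]=C_SG_{\alpha,S}(\bx)R^{-A_q}+O\left(R^{-A_q-1}\right).
\end{equation}
The implicit constant may depend on $\bx$. If no link of $\alpha\setminus S$ surrounds a link of $S$, then $G_{\alpha,S}(\bx)>0$.
\end{theorem}

For $R>|\bx|$, adding the surrounding links to $S$ does not change the event. Hence the theorem gives the leading term for every sub-collection. For one curve out of two, the existence of this Green's function is assumed in the heuristic discussion of~\cite[Section~4.3]{Zha26}.

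\medskip
We now describe the proofs and their relation to earlier work. Theorem~\ref{thm::density} is proved in Section~\ref{sec::commontime}. The link between multiple SLEs and Dyson's processes was observed by Cardy~\cite{Car03}. The common-time parameter comes from Healey and Lawler~\cite{HL21}, and it was applied to multichordal SLE in~\cite{FWY23,HWY23}. Katori and Koshida~\cite{KK20} showed that the Loewner chain driven by~\eqref{eqn::Dyson} is generated by curves; we do not need this fact. The plan of obtaining a Green's function by growing several curves at once, and then enclosing the image of a circle between two circles, is that of Zhan~\cite{Zha19}.

Section~\ref{sec::Dyson} contains the analytic input. We adjoin finitely many Laurent coefficients of $g_t$ to Dyson Brownian motion, and show that bounded harmonic functions of this degenerate diffusion have Taylor expansions at the point where all particles collide (Proposition~\ref{prop::key}). For a single SLE, the coefficient process was studied in~\cite{BB03,Fri08}, and H\"ormander's theorem is a familiar tool in SLE theory~\cite{Dub15,PW19,KV26}. The iteration over scales follows Campanato~\cite{Cam64}.

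Theorem~\ref{thm::expansion} is proved in Section~\ref{sec::expansion}. Capacity alone does not give the upper bound, because a curve may reach $\partial B_R$ with small capacity by running close to $\R$. We handle this with the exit distribution of $\bX$ from a Euclidean ball. Theorem~\ref{thm::subset} is derived in Section~\ref{sec::subset} from the uniformity in~\eqref{eqn::expansion}.

\section{Proof of Theorem~\ref{thm::density}}
\label{sec::commontime}

\subsection{Preliminaries on multichordal SLE}
\label{subsec::pre}

\paragraph*{Hulls.}
The hull $K$ generated by finitely many bounded curves attached to $\R$ is the complement in $\HH$ of the unbounded component that they leave. Its mapping-out function $g_K:\HH\setminus K\to\HH$ is normalized by $g_K(z)=z+2\hcap(K)/z+O(|z|^{-2})$. The inverse of $g_K$ extends to a continuous map $f_K$ on $\overline\HH\cup\{\infty\}$. We use two facts from~\cite[Section~3.4]{Law05}. First, if $K$ lies in a closed disc of radius $\rho$ centered on $\R$, then
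\begin{equation}\label{eqn::hull}
\hcap(K)\le\rho^2/2,\qquad |g_K(z)-z|\le3\rho.
\end{equation}
Second, if $K_0\subset K_1\cap K_2$ are hulls and $K$ is the hull generated by $K_1\cup K_2$, then
\begin{equation}\label{eqn::subadd}
\hcap(K)-\hcap(K_1)\le\hcap(K_2)-\hcap(K_0).
\end{equation}
For~\eqref{eqn::Loewner}, the real part of $g_t(z)$ moves away from any interval containing the driving points, and $\partial_t(\operatorname{Im}g_t(z))^2\ge-4p$. Hence
\begin{equation}\label{eqn::radius}
|z|\le\sup_{s\le t}|\bX_s|+2\sqrt{pt},\qquad\text{for }z\in K_t.
\end{equation}
Curves are compared in the uniform spherical distance modulo reparameterization. We write $d(\bx)=\min_j(x_{j+1}-x_j)$.

\paragraph*{Pure partition functions.}
Let $\mathfrak b=(6-\kappa)/(2\kappa)$. The following facts come from~\cite{PW19}, \cite[Section~3]{Zha24} and~\cite{AHSY23,FLPW24}, together with the reversibility of SLE~\cite{Zha08,MS16}.
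\begin{itemize}
\item[(P1)] The law $\QQ_\alpha$ is conformally invariant. The function $\LZ_\alpha$ is smooth, positive and M\"obius covariant with weight $\mathfrak b$ at each point. It satisfies $\mathcal D_j\LZ_\alpha=0$ for each $j$, where
\[\mathcal D_j=\frac\kappa2\partial_j^2+\sum_{\ell\ne j}\left(\frac{2}{x_\ell-x_j}\partial_\ell-\frac{2\mathfrak b}{(x_\ell-x_j)^2}\right).\]
\item[(P2)] The curve $\gamma$ of a link $e=\{a,b\}$, run in either direction, has the law of chordal $\SLE_\kappa$ weighted by
\[|x_a-x_b|^{-2\mathfrak b}\,\LZ_{\alpha\setminus \{e\}}(\HH\setminus\gamma)/\LZ_\alpha(\bx).\]
Here $\LZ_{\alpha\setminus \{e\}}(\HH\setminus\gamma)$ is the product of the pure partition functions of the components, defined by covariance, and is zero if $\gamma$ separates the endpoints of another link. Given any sub-collection of the curves, the others are independent multichordal SLEs in the components of the complement.
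\item[(P3)] Fix disjoint smooth arcs realizing $\alpha$ and a neighborhood of each arc. With positive probability, every curve stays in the neighborhood of its arc.
\end{itemize}
In particular, almost surely no curve has a non-trivial subarc in $\R$, and no curve visits a given boundary point other than its endpoints.

For odd $p$, derivatives at $\infty$ are taken in the coordinate $-1/z$. Thus $\LZ_\alpha(\bx)=\lim_{y\to+\infty}y^{2\mathfrak b}\LZ_\alpha(\bx,y)$, and the factor $|x_a-\infty|^{-2\mathfrak b}$ is read as $1$. By covariance, $y^{2\mathfrak b}\LZ_\alpha(\bx,y)$ is smooth in $(\bx,1/y)$ up to $1/y=0$. Hence the equations $\mathcal D_j\LZ_\alpha=0$ hold in the $p$ finite variables. For either parity, $\LZ_\alpha$ is homogeneous of degree $-2\mathfrak b\lfloor p/2\rfloor$, which gives the degree $A_p$ of $G_\alpha$.

Define
\[\LL_j=\frac\kappa2\partial_j^2+\kappa(\partial_j\log\LZ_\alpha)\partial_j+\sum_{\ell\ne j}\frac2{x_\ell-x_j}\partial_\ell.\]
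A direct computation gives $\mathcal D_j\LZ_p=0$. Therefore
\begin{equation}\label{eqn::Gharmonic}
\LL_jG_\alpha=\LZ_\alpha^{-1}\left(\mathcal D_j\LZ_p-G_\alpha\mathcal D_j\LZ_\alpha\right)=0.
\end{equation}

\begin{lemma}\label{lem::continuity}
The law $\QQ_\alpha(\bx)$ is weakly continuous in the marked points.
\end{lemma}
\begin{proof}
We work in the unit disc and use induction on $n$. Take a convergent sequence of configurations. After applying M\"obius maps that tend to the identity, we may assume that the endpoints of one link do not move. This settles $n=1$.

Chordal SLE between these two points almost surely avoids the other limiting marked points. Hence the weights in (P2) converge almost surely, and in $L^1$ by Scheff\'e's lemma. Given this curve, each component of its complement has locally connected boundary, so the Riemann map onto it is uniformly continuous. By the induction hypothesis, the conditional laws of the other curves converge as well.
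\end{proof}

\paragraph*{Explorations.}
An \emph{exploration} is a choice of bounded initial segments of the $p$ strands that leaves a part of each curve unexplored. Let $K$ be the hull of these segments. Suppose that the unexplored parts equal $f_K(\bg')$, where the curves $\bg'$ have no non-trivial subarc in $\R$, the $j$-th strand of $\bg'$ starts at $y_j$, and $\by\in\LX_p$. Then we call $\bg'$ the \emph{remainder} and $\by$ the \emph{position} of the exploration.

On a dense set of times, $\bg'$ is the image of the unexplored parts under $g_K$. So, for a given $\bg$, the remainder and the position depend only on the chosen segments, and not on the order in which they were grown.

A random exploration is \emph{Markovian} for a $\sigma$-field if $K$ and $\by$ are measurable and the conditional law of the remainder is $\QQ_\alpha(\by)$. A Markovian exploration followed by a Markovian exploration of the remainder is again Markovian.

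\begin{lemma}\label{lem::onestrand}
Parameterize $\eta^j$ by capacity up to the first time $T^{(j)}$ at which it hits, or disconnects from $\infty$, some $x_\ell$ with $\ell\ne j$ and $\ell\le p$. Let $g^j_t$ and $W^j_t$ be its Loewner maps and driving function. Set $Y^j_t=W^j_t$ and $Y^\ell_t=g^j_t(x_\ell)$ for $\ell\ne j$.

Then $\bY$ is a diffusion with generator $\LL_j$ up to $T^{(j)}$. For every stopping time $\tau$ of $\eta^j$, the exploration of $\eta^j_{[0,\tau]}$ is Markovian on $\{\tau<T^{(j)}\}$, with position $\bY_\tau$.
\end{lemma}
\begin{proof}
Let $e$ be the link containing $j$. Under the unweighted SLE law and on $\{\tau<T^{(j)}\}$, the image $\gamma'$ of the rest of the curve under $g^j_\tau$ is a chordal SLE. By covariance, $\LZ_{\alpha\setminus \{e\}}(\HH\setminus\gamma)$ equals the corresponding quantity for $\gamma'$ and $\bY_\tau$, multiplied by $\prod_{\ell\notin e}(g^j_\tau)'(x_\ell)^{\mathfrak b}$. This product is known at time $\tau$, so (P1) and (P2) give the Markov property.

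Now average over $\gamma'$ and change the target of the SLE to $\infty$ as in~\cite{SW05}. We find that on $\{t<T^{(j)}\}$, the law of $\eta^j_{[0,t]}$ is that of $\SLE_\kappa$ from $x_j$ to $\infty$ weighted by
\[\prod_{\ell\ne j}(g^j_t)'(x_\ell)^{\mathfrak b}\times\LZ_\alpha(\bY_t)/\LZ_\alpha(\bx).\]
Girsanov's theorem gives the generator.
\end{proof}

\subsection{Common-time parameter for touching curves}

\begin{proposition}\label{prop::commontime}
The strands can be grown on $[0,T)$ so that~\eqref{eqn::Loewner} and~\eqref{eqn::SDE} hold, where $T$ is the lifetime of the solution to~\eqref{eqn::SDE}. Let $(\LF_t)$ be the filtration of $\bX$. Then the following hold.
\begin{itemize}
\item[(i)] For every stopping time $\tau$, the exploration up to $\tau$ is Markovian for $\LF_\tau$ on $\{\tau<T\}$, with position $\bX_\tau$.
\item[(ii)] At each time $t<T$, the hull of the explored part of each strand has capacity at least $t$.
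\end{itemize}
\end{proposition}

\begin{proof}
We construct the growth while the strands are still far apart, and then repeat the construction in the remainder.

\smallskip\noindent\emph{Step 1: the time change.}
Let $\zeta_j$ be the capacity time at which $\eta^j$ first reaches distance $d(\bx)/4$ from $x_j$. For $\bt\in\prod_j[0,\zeta_j]$, let $g_{\bt}$ map out the hull of $\bigcup_j\eta^j_{[0,t_j]}$. Write $g_{\bt}=g_{\bt,j}\circ g^j_{t_j}$, and set
\[X^j_{\bt}=g_{\bt,j}(W^j_{t_j}),\qquad c_j(\bt)=g_{\bt,j}'(W^j_{t_j})^2\in(0,1].\]
These are continuous functions of $\bt$. The usual calculus for Loewner chains with disjoint hulls~\cite[Section~4.6]{Law05} does not require simple curves, and it gives
\begin{equation}\label{eqn::multitime}
\partial_{t_j}g_{\bt}(z)=\frac{2c_j(\bt)}{g_{\bt}(z)-X^j_{\bt}},\qquad \partial_{t_\ell}\log c_j(\bt)=-\frac{4c_\ell(\bt)}{(X^j_{\bt}-X^\ell_{\bt})^2}\quad(\ell\ne j).
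\end{equation}
Consider the equation
\begin{equation}\label{eqn::ODE}
\dot t_j=1/c_j(\bt),\qquad t_j(0)=0,\qquad 1\le j\le p,
\end{equation}
up to the first time $\theta$ at which $t_j=\zeta_j$ for some $j$. Along a solution, \eqref{eqn::Loewner} holds with $\bX_t=\bX_{\bt(t)}$.

We claim that there is at most one solution. In this paragraph, constants may depend on the curves. Let $\bt,\tilde\bt$ be two solutions and $\Delta(t)=\sup_{s\le t}|\bt(s)-\tilde\bt(s)|$. Each coordinate is increasing and bi-Lipschitz. The inverse $s_j$ of $t_j$ satisfies
\[s_j(u)=\int_0^uc_j(\bt(s_j(v)))\,\ud v,\]
and likewise for $\tilde s_j$. For $v\le t_j(t)\wedge\tilde t_j(t)$, the points $\bt(s_j(v))$ and $\tilde\bt(\tilde s_j(v))$ have the same $j$-th coordinate and are within distance $C\Delta(t)$. By~\eqref{eqn::multitime}, $c_j$ is Lipschitz in the other coordinates. Hence $|s_j(v)-\tilde s_j(v)|\le Ct\Delta(t)$ for these $v$, and so $\Delta(t)\le C't\Delta(t)$. Thus $\Delta$ vanishes near $0$. The same argument applies from any time at which the solutions agree, which proves the claim.

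\smallskip\noindent\emph{Step 2: existence and the SDE.}
We let the strands grow in turn. Set $\chi^\eps_j(s)=p$ if $\lceil s/\eps\rceil\equiv j\pmod p$, and $\chi^\eps_j(s)=0$ otherwise. Let $\bt^\eps$ solve $\dot t^\eps_j=\chi^\eps_j/c_j(\bt^\eps)$ up to the first time $\theta^\eps$ at which $t^\eps_j=\zeta_j$ for some $j$. Only one coordinate moves at a time, so this equation is solved by separation of variables. The total capacity grows at rate $p$, so $\theta^\eps\le d(\bx)^2/32$ by~\eqref{eqn::hull} and~\eqref{eqn::subadd}.

The paths $\bt^\eps$ are equi-Lipschitz, and $\chi^\eps_j\to1$ weakly. Hence every subsequential limit of $(\bt^\eps,\theta^\eps)$ solves~\eqref{eqn::ODE} and ends when some $t_j$ equals $\zeta_j$. It cannot reach such a point earlier, because its coordinates increase strictly. By Step~1, equation~\eqref{eqn::ODE} has exactly one solution, and $(\bt^\eps,\theta^\eps)\to(\bt,\theta)$ almost surely.

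Let $\bX^\eps_t=\bX_{\bt^\eps(t\wedge\theta^\eps)}$ and $\psi\in C_c^\infty(\LX_p)$. Applying Lemma~\ref{lem::onestrand} to the remainder at each turn, we see that
\[\psi(\bX^\eps_t)-\int_0^{t\wedge\theta^\eps}\sum_j\chi^\eps_j(s)\,\LL_j\psi(\bX^\eps_s)\,\ud s\]
is a martingale, bounded uniformly in $\eps$. Test its increments against bounded continuous functions of the past, and let $\eps\to0$. It follows that $\bX$, stopped at $\theta$, solves the martingale problem for $\sum_j\LL_j$. This operator is the generator of~\eqref{eqn::SDE}.

\smallskip\noindent\emph{Step 3: the Markov property up to $\theta$.}
For deterministic $\bs\in[0,\infty)^p$, let $\mathcal G_{\bs}$ be generated by the segments $\eta^j_{[0,s_j\wedge\zeta_j]}$. By $p$ applications of Lemma~\ref{lem::onestrand}, the exploration of these segments is Markovian for $\mathcal G_{\bs}$, with position $\bX_{\bs\wedge\bz}$.

Let $\tau\le\theta$ be a stopping time and let $B\in\LF_\tau$. Let $\bs^i$ be the smallest point of $2^{-i}\mathbb Z^p$ whose coordinates strictly exceed those of $\bt(\tau)$. By uniqueness, the solution to~\eqref{eqn::ODE}, run until it leaves $\prod_j[0,s_j\wedge\zeta_j)$, is $\mathcal G_{\bs}$-measurable. Hence $B\cap\{\bs^i=\bs\}\in\mathcal G_{\bs}$.

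Let $\bg^i$ be the unexplored parts at the multi-time $\bs^i\wedge\bz$, and let $f_i$ be the continuous extension of $g_{\bs^i\wedge\bz}^{-1}$. Summing over $\bs$ gives, for bounded continuous $\Psi$,
\[\E_\alpha\left[\Psi(\bg^i);B\right]=\E_\alpha\left[\int\Psi(f_i(\bg'))\,\QQ_\alpha(\bX_{\bs^i\wedge\bz})(\ud\bg');\ B\right].\]
As $i\to\infty$, the curves $\bg^i$ converge to the unexplored parts at time $\tau$, and $\bX_{\bs^i\wedge\bz}\to\bX_\tau$. Moreover, $f_i$ is $f_{K_\tau}$ composed with $p$ maps $f_{K'}$, where each $K'$ is grown by a continuous driving function during a time that tends to zero. The diameters of these hulls tend to zero, so $f_i\to f_{K_\tau}$ uniformly by~\eqref{eqn::hull}. Lemma~\ref{lem::continuity} lets us pass to the limit. This proves (i) for $\tau\le\theta$.

\smallskip\noindent\emph{Step 4: concatenation.}
Apply Steps 1--3 to the remainder at time $\theta_1=\theta$, and continue in the same way. We obtain stopping times $\theta_1<\theta_2<\cdots$, and we call their limit $T$. On $[0,T)$, equations~\eqref{eqn::Loewner} and~\eqref{eqn::SDE} hold. Property (i) follows by applying Step~3 in the piece that contains $\tau$.

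Suppose that $T<\infty$ and that $\bX$ stays in a compact subset of $\LX_p$. The coefficients of~\eqref{eqn::SDE} are bounded there, so almost surely $\bX_t$ converges in $\LX_p$ as $t\uparrow T$. Then the duration of the $i$-th piece and the oscillation of $\bX$ on it both tend to zero. Hence the hull grown during that piece shrinks to the driving points. This is impossible, since one strand travels a distance $d(\bX_{\theta_i})/4$, which stays bounded below. So $T$ is the lifetime of the solution.

Finally, $c_j\le1$ implies that, within each piece, the capacity of the $j$-th strand of the remainder grows at rate at least one. By~\eqref{eqn::subadd}, the capacity of $\eta^j$ itself increases by at least as much. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::density}]
It remains to prove~\eqref{eqn::density}. For large $i$, let $T_i$ be the exit time of $\bX$ from $\{\by: d(\by)>1/i,\ |\by|<i\}$. Then $T_i\uparrow T$, and $T_i<T$ when $T<\infty$. By~\eqref{eqn::Gharmonic}, $G_\alpha(\bX_{t\wedge T_i})/G_\alpha(\bx)$ is a bounded positive martingale. Weighting by it replaces $\LZ_\alpha$ with $\LZ_p$ in~\eqref{eqn::SDE}, which gives~\eqref{eqn::Dyson}. Under $\PP_{\bx}$ we have $T_i\uparrow\infty$. By monotone convergence, for every bounded stopping time $\tau$ and every $\LF_\tau$-measurable $\Psi\ge0$,
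\begin{equation}\label{eqn::htransform}
\E_\alpha[\Psi;\ \tau<T]=G_\alpha(\bx)\,\E_{\bx}\left[\Psi/G_\alpha(\bX_\tau)\right].
\end{equation}
Taking $\tau=t$ gives~\eqref{eqn::density}.
\end{proof}

\section{Estimates for Dyson Brownian motion}
\label{sec::Dyson}

In this section, $\bX$ is Dyson Brownian motion~\eqref{eqn::Dyson}. Its generator is
\[\LL=\frac\kappa2\sum_j\partial_j^2+4\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}.\]
We use the notation
\[D_r=\{\bx\in\LX_p:|\bx|<r\},\quad \sigma_r=\inf\{t:|\bX_t|\ge r\},\quad w(\by)=\prod_{i<j}(y_j-y_i)^{8/\kappa},\quad \Lambda=p+\frac{4p(p-1)}\kappa.\]
Let $\nu$ be the probability measure on $\{\by\in\LX_p:|\by|=1\}$ proportional to $w$ times surface measure. Constants $c,C$ may depend on $\kappa$, $p$ and the orders of the expansions considered. They never depend on $\bx$ or $r$.

\subsection{Transition density and exit distribution}

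Since $\LL|\bx|^2=\kappa\Lambda$, the process $|\bX_{t/\kappa}|$ is a Bessel process of dimension $\Lambda$. In particular, $\E_{\bx}[\sigma_r]\le Cr^2$ on $D_r$. The Markov property then gives
\begin{equation}\label{eqn::exittail}
\PP_{\bx}[\sigma_r>t]\le Ce^{-ct/r^2},\qquad \bx\in D_r.
\end{equation}

On symmetric functions, $\frac2\kappa\LL$ is the Dunkl Laplacian of type $A$ with multiplicity $4/\kappa$. R\"osler~\cite{Ros99} showed that Dunkl's intertwining operator is represented by probability measures. Averaging these over permutations of $\bx$, we obtain probability measures $\mu_{\bx}$ on $\{\xi\in\R^p:|\xi|\le|\bx|\}$ with the following known properties.
\begin{itemize}
\item[(D1)] If $Q$ is a homogeneous polynomial, then $\int Q\,\ud\mu_{\bx}$ is a symmetric homogeneous polynomial in $\bx$ of the same degree (possibly zero).
\item[(D2)] By~\cite{Ros98} (see also~\cite[Lemma~3.2]{HWY23}),
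\[\mathsf Q_p(t;\bx,\by)=c\,t^{-\Lambda/2}w(\by)\int\exp\left(-\frac{|\bx|^2+|\by|^2-2\langle\xi,\by\rangle}{2\kappa t}\right)\mu_{\bx}(\ud\xi).\]
\item[(D3)] By the Poisson formula of~\cite[Section~5.3]{DX01} (see also~\cite{GLR18}), every symmetric polynomial $h$ with $\LL h=0$ satisfies $h(\bx)=\int h(\by)\Pi(\bx,\by)\,\nu(\ud\by)$ on $D_1$, where
\[\Pi(\bx,\by)=\int\frac{1-|\bx|^2}{(1-2\langle\xi,\by\rangle+|\bx|^2)^{\Lambda/2}}\,\mu_{\bx}(\ud\xi).\]
\end{itemize}

\begin{lemma}\label{lem::exit}
For each $m$, the map $Q\mapsto\LL((1-|\bx|^2)Q)$ is a bijection of the space of symmetric polynomials of degree at most $m$. Under $\PP_{\bx}$ with $\bx\in D_1$, the law of $\bX_{\sigma_1}$ is $\Pi(\bx,\by)\,\nu(\ud\by)$. In particular, this law is at most $C\nu$ when $|\bx|\le1/2$.
\end{lemma}
\begin{proof}
The operator $\LL$ preserves symmetric polynomials and lowers the degree by two. If $\LL((1-|\bx|^2)Q)=0$, then optional stopping at $\sigma_1$ gives $Q=0$ on $D_1$. So the map is injective, hence bijective.

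It follows that every symmetric polynomial agrees on the unit sphere with a symmetric polynomial $h$ such that $\LL h=0$. For such $h$, optional stopping and (D3) give $\E_{\bx}[h(\bX_{\sigma_1})]=\int h\,\Pi(\bx,\cdot)\,\ud\nu$. Symmetric polynomials separate the points of $\overline{\LX_p}$, so the Stone--Weierstrass theorem identifies the law. The last claim follows from $1-2\langle\xi,\by\rangle+|\bx|^2\ge(1-|\bx|)^2$.
\end{proof}

\subsection{Expansions at the origin}

For an integer $m\ge0$ and a function $f$ on $D_r$, define
\[\|f\|_{m,r}=\sup_{D_r}|f|+\inf_P\ \sup_{\bx\in D_r}\left(\frac r{|\bx|}\right)^m|f(\bx)-P(\bx)|,\]
where $P$ ranges over symmetric polynomials of degree less than $m$ (so $P=0$ if $m=0$). This norm is unchanged when $f$ and $r$ are rescaled together, and it is non-decreasing in $r$.

We will often use the fact that the coefficients of a polynomial of bounded degree are controlled by its supremum on $D_1$. One consequence is that, for fixed $r$, multiplication by a fixed symmetric polynomial is bounded for $\|\cdot\|_{m,r}$. We write $r_k=4^{-k}$.

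\begin{lemma}\label{lem::summation}
Let $f$ be a function on $D_1$. Suppose that $h_0=0$ and that the functions $h_k$ on $D_{r_k}$ satisfy
\[\sup_{D_{r_k}}|f-h_k|\le Mr_k^m\quad(k\ge0),\qquad \|h_k-h_{k-1}\|_{m,r_k}\le Mr_k^{m+1}\quad(k\ge1).\]
Then $\|f\|_{m,1}\le CM$.
\end{lemma}
\begin{proof}
Choose symmetric polynomials $P_k$ of degree less than $m$ with $|h_k-h_{k-1}-P_k|\le2Mr_k|\bx|^m$ on $D_{r_k}$. Then $|P_k|\le3Mr_k^{m+1}$ on $D_{r_k}$, and therefore
\[|P_k(\bx)|\le CMr_k\max(r_k,|\bx|)^m\qquad\text{for all }\bx.\]
So $P=\sum_{k\ge1}P_k$ converges. If $r_{i+1}\le|\bx|<r_i$, then
\[|f(\bx)-P(\bx)|\le Mr_i^m+\sum_{k\le i}2Mr_k|\bx|^m+\sum_{k>i}CMr_k|\bx|^m\le C'M|\bx|^m.\qedhere\]
\end{proof}

\begin{lemma}\label{lem::Schauder}
Fix $m\ge0$ and $r>0$.
\begin{itemize}
\item[(i)] If $h(\bx)=\E_{\bx}[\psi(\bX_{\sigma_r})]$ with $\psi$ bounded and measurable, then $\|h\|_{m,r}\le C\sup|\psi|$.
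\item[(ii)] If $v\in C^2(D_r)$, then $\|v\|_{m+1,r}\le C\left(\sup_{D_r}|v|+r^2\|\LL v\|_{m,r}\right)$.
\end{itemize}
\end{lemma}
\begin{proof}
By scaling, we take $r=1$.

(i) For $|\bx|\le1/2$, Taylor's formula writes the integrand of $\Pi$ as a combination of the terms $|\bx|^{2i}\langle\xi,\by\rangle^j$ with $2i+j<m$. The error is $O(|\bx|^m)$, uniformly in $|\xi|\le|\bx|$ and $|\by|=1$. By (D1), each term integrates to a symmetric polynomial in $\bx$ of degree less than $m$, bounded by $1$ on $D_1$. Lemma~\ref{lem::exit} now gives the estimate for $|\bx|\le1/2$. For $|\bx|>1/2$, it follows from $|h|\le\sup|\psi|$.

(ii) Assume that the bracket on the right equals $1$. By Lemma~\ref{lem::exit}, we can subtract from $v$ a symmetric polynomial of bounded degree and with bounded coefficients so that $|\LL v|\le C|\bx|^m$.

Set $h_0=0$ and $h_k(\bx)=\E_{\bx}[v(\bX_{\sigma_{r_k}})]$ for $k\ge1$. Dynkin's formula applies, because $\bX$ does not hit $\partial\LX_p$ and both $v$ and $\LL v$ are bounded. It gives $|v-h_k|\le Cr_k^{m+2}$ on $D_{r_k}$. On the same set,
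\[h_k(\bx)-h_{k-1}(\bx)=\E_{\bx}\left[(v-h_{k-1})(\bX_{\sigma_{r_k}})\right].\]
So $\|h_k-h_{k-1}\|_{m+1,r_k}\le Cr_k^{m+2}$ by (i). We conclude by Lemma~\ref{lem::summation} with $m+1$ in place of $m$.
\end{proof}

\subsection{Dyson Brownian motion with Loewner coefficients}

Fix $N\ge2$. To $a=(a_2,\ldots,a_N)\in\GG:=\R^{N-1}$ we associate
\[\phi_a(z)=z+\sum_{k=2}^Na_kz^{1-k}.\]
Define $a\cdot b$ by $\phi_{a\cdot b}=\phi_a\circ\phi_b+O(z^{-N})$ at $\infty$. Then $\GG$ is a group with identity $0$. Its product and inverse are polynomial maps, and the dilations $(a_k)\mapsto(\lambda^ka_k)$ are automorphisms.

Let $g_t$ solve~\eqref{eqn::Loewner}, and define $J_t\in\GG$ by $g_t=\phi_{J_t}+O(z^{-N})$. The first coordinate of $J_t$ is $2pt$. The pair $(\bX,J)$ is invariant under Brownian scaling combined with the dilations. If $K_t\subset\overline{B_\rho}$, then Schwarz reflection and the area theorem give
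\begin{equation}\label{eqn::area}
g_t(z)=z+\sum_{k\ge2}a_kz^{1-k}\quad\text{for }|z|>\rho,\qquad\text{with } |a_k|\le\rho^k.
\end{equation}
By~\eqref{eqn::radius} and~\eqref{eqn::exittail}, it follows that every moment of $|J_{\sigma_{1/2}}|$ is bounded uniformly in $\bx\in D_{1/2}$.

Expanding~\eqref{eqn::Loewner} in powers of $1/g_t$ shows that $(\bX_t,J_t\cdot a)$ is a diffusion with generator $\LL+\LY$, where
\begin{equation}\label{eqn::Y}
\LY=2\sum_{k=2}^N\Big(\sum_{j=1}^px_j^{k-2}\Big)\ell_k.
\end{equation}
Here $\ell_k$ is the polynomial vector field on $\GG$ whose components are the coefficients of $z^{-1},\ldots,z^{1-N}$ in $\phi_a(z)^{1-k}$. It equals $\partial_{a_k}$ plus a combination of the $\partial_{a_i}$ with $i>k$.

\begin{proposition}\label{prop::key}
Fix $N\ge2$ and $m\ge0$. For $r>0$ and a bounded Borel function $\Phi$, define
\begin{equation}\label{eqn::u}
u(\bx,a)=\E_{\bx}\left[\Phi(\bX_{\sigma_r},J_{\sigma_r}\cdot a)\right],\qquad \bx\in D_r,\ a\in\GG.
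\end{equation}
Then $\|u(\cdot,0)\|_{m,r}\le C\sup|\Phi|$, where $C$ depends only on $\kappa,p,N,m$.
\end{proposition}

\begin{proof}
By scaling, we take $r=1$ and $|\Phi|\le1$. H\"ormander's theorem gives regularity only away from the walls of $\LX_p$. We use the process to carry regularity in $a$ up to the walls, and then recover regularity in $\bx$ from the equation.

\smallskip\noindent\emph{Step 1: away from the walls.}
Let $\mathcal V$ be the first-order part of $\LL+\LY$. Fix $0\le i\le N-2$. Modulo $\partial_1,\ldots,\partial_p$, the $i$-fold bracket of $\partial_1$ with $\mathcal V$ is a non-zero constant times $\ell_{i+2}$, plus a combination of the $\ell_k$ with $k>i+2$. Hence these fields and $\partial_1,\ldots,\partial_p$ span the tangent space at each point of $\LX_p\times\GG$. By~\cite{Hor67}, every distributional solution of
\begin{equation}\label{eqn::PDE}
(\LL+\LY)u=0
\end{equation}
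is smooth. By the closed graph theorem, each derivative of a bounded solution is bounded on compact sets by a constant times the supremum of the solution.

Suppose first that $\Phi$ is continuous. The path depends continuously on its starting point, and so does $\sigma_1$, because a Bessel process crosses level $1$ as soon as it reaches it. Thus $u$ is continuous. It yields a martingale along the diffusion, so it solves~\eqref{eqn::PDE} in the sense of distributions (see e.g.~\cite{KV26}) and is smooth. By the interior bounds, the class of $\Phi$ for which $u$ is a smooth solution is closed under bounded pointwise limits. Hence it contains all bounded Borel functions.

For $b\in\GG$, the function $(\bx,a)\mapsto u(\bx,a\cdot b)$ is again of the form~\eqref{eqn::u} and is bounded by $1$. Apply the interior bounds to it at $a=0$, and recall that the group operations are polynomial. For every $\delta>0$ and every multi-index $I$, we obtain a constant $C=C(\delta,I)$ such that
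\begin{equation}\label{eqn::interior}
|\partial_a^Iu(\by,a)|\le C(1+|a|)^C,\qquad\text{for }|\by|=1/2,\ d(\by)\ge\delta,\ a\in\GG.
\end{equation}

\smallskip\noindent\emph{Step 2: a regular part and a small part.}
On $D_{1/2}\times\GG$, write $u=v+\tilde u$ with
\[v(\bx,a)=\E_{\bx}\left[u(\bX_{\sigma_{1/2}},J_{\sigma_{1/2}}\cdot a);\ d(\bX_{\sigma_{1/2}})\ge\delta\right].\]
By the strong Markov property, $\tilde u$ is the same expectation on the complementary event. By Lemma~\ref{lem::exit}, $|\tilde u|\le C\nu[d(\by)<2\delta]$ for $|\bx|\le1/4$. We fix $\delta$, depending only on $\kappa,p,m$, so that
\begin{equation}\label{eqn::small}
|\tilde u(\bx,a)|\le4^{-m-1},\qquad\text{for }|\bx|\le1/4,\ a\in\GG.
\end{equation}

The function $v$ is of the form~\eqref{eqn::u} with radius $1/2$, so it is a smooth solution of~\eqref{eqn::PDE}. Let $v_I=\partial_a^Iv(\cdot,0)$. By~\eqref{eqn::interior} and the moment bounds for $J_{\sigma_{1/2}}$, we may differentiate under the expectation. This gives $|v_I|\le C(I)$ on all of $D_{1/2}$.

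Now differentiate~\eqref{eqn::PDE} in $a$ and set $a=0$. By~\eqref{eqn::Y}, each $\LL v_I$ is a finite sum of functions $v_{I'}$ multiplied by fixed symmetric polynomials. So Lemma~\ref{lem::Schauder}(ii) and induction on $i$, for all $I$ at once, give $\|v_I\|_{i,1/2}\le C(I,i)$. In particular,
\begin{equation}\label{eqn::regular}
\|v(\cdot,0)\|_{m,1/4}\le C.
\end{equation}

\smallskip\noindent\emph{Step 3: iteration.}
On $D_{1/4}\times\GG$, the function $\tilde u$ is of the form~\eqref{eqn::u} with radius $1/4$. By~\eqref{eqn::small}, its boundary data are bounded by $r_1^{m+1}$. We rescale, apply Step~2 to it, and repeat. This gives decompositions $u=v^1+\cdots+v^k+\tilde u^k$ on $D_{r_k}\times\GG$ with
\[|\tilde u^k|\le r_k^{m+1},\qquad \|v^k(\cdot,0)\|_{m,r_k}\le Cr_{k-1}^{m+1},\]
where $C$ is the constant in~\eqref{eqn::regular}. Lemma~\ref{lem::summation} with $h_k=\sum_{i\le k}v^i(\cdot,0)$ completes the proof.
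\end{proof}

\section{Proof of Theorem~\ref{thm::expansion}}
\label{sec::expansion}

Let $V_R=\{z\in\HH:|z|>R\}$, and let $E_R$ be the event that every curve meets $V_R$. For an open set $V\subset\HH$, define
\[F(\bx;V)=\frac{\QQ_\alpha(\bx)[\gamma^j\cap V\ne\emptyset,\ \forall 1\le j\le n]}{G_\alpha(\bx)},\qquad F(\bx)=F(\bx;V_1).\]
This quantity is increasing in $V$. By scaling,
\begin{equation}\label{eqn::scaling}
F(\bx;V_R)=R^{-A_p}F(\bx/R).
\end{equation}
Our goal is to expand $F$ at the origin. From now on, constants may also depend on $\alpha$.

\subsection{Mean value property and up-to-constant estimate}

\begin{lemma}\label{lem::meanvalue}
Suppose that $\bx\in D_r$, $t>0$ and $r+2\sqrt{pt}<R$. Let $\tau=\sigma_r\wedge t$. Then
\begin{equation}\label{eqn::meanvalue}
F(\bx;V_R)=\E_{\bx}\left[F(\bX_\tau;g_\tau(V_R))\right].
\end{equation}
\end{lemma}
\begin{proof}
We work under $\QQ_\alpha(\bx)$, with $\sigma_r=\infty$ if $|\bX|$ does not reach $r$ before $T$. By~\eqref{eqn::radius}, everything explored up to time $\tau$ and before time $T$ lies in $B_R$. On $\{\tau<T\}$, the event $E_R$ therefore occurs if and only if every curve of the remainder meets $g_\tau(V_R)$. Proposition~\ref{prop::commontime}(i) and~\eqref{eqn::htransform} give
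\[\QQ_\alpha(\bx)[E_R,\ \tau<T]=G_\alpha(\bx)\,\E_{\bx}\left[F(\bX_\tau;g_\tau(V_R))\right].\]
It remains to prove that
\begin{equation}\label{eqn::survival}
\QQ_\alpha(\bx)[E_R,\ T\le\tau]=0.
\end{equation}
For $\kappa>4$ this needs an argument, since two tips might meet and then move on.

Start from a Markovian exploration contained in $B_R$, with position $\by$. Continue the strands one after another, each until it first meets $\partial B_R$, applying Lemma~\ref{lem::onestrand} to the current remainder at each stage. We say that the procedure \emph{fails} if, at some stage $j$, the strand does not reach $\partial B_R$ strictly before the time $T^{(j)}$ of that lemma.

At such a time, in the remainder, either the curve is complete or a marked point has been enclosed in a bounded component. In the second case, the unexplored curve ending at that point stays in the closure of the component, by (P2). In both cases, one of the original curves lies entirely in $\overline{B_R}$. Hence the procedure almost surely does not fail on $E_R$.

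If the procedure does not fail, it ends at a position $\bY^*\in\LX_p$. By~\eqref{eqn::Gharmonic}, the value of $G_\alpha$ at the current position is a positive local martingale during each stage. So the conditional expectation of $G_\alpha(\bY^*)\mathbf 1_{\{\text{no failure}\}}$ is at most $G_\alpha(\by)$.

On $E_R$, the point $\bY^*$ is the position of the exploration in which every strand is stopped at its first visit to $\partial B_R$. It therefore does not depend on the exploration from which we started. Thus
\[M=G_\alpha(\bY^*)\mathbf 1_{E_R}\]
is a single random variable, almost surely positive on $E_R$.

Recall the exit times $T_i$ from the proof of Theorem~\ref{thm::density}. Start the procedure at time $T_i$ on the event $\{T_i<\tau\}$, which contains $\{T\le\tau\}$. Using~\eqref{eqn::htransform}, we obtain
\[\E_\alpha[M;\ T\le\tau]\le\E_\alpha[G_\alpha(\bX_{T_i});\ T_i<\tau]=G_\alpha(\bx)\,\PP_{\bx}[T_i<\tau].\]
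The right-hand side tends to zero as $i\to\infty$, because Dyson Brownian motion has infinite lifetime. This proves~\eqref{eqn::survival}.
\end{proof}

\begin{lemma}\label{lem::bounds}
There exist $0<c\le C<\infty$ such that $c\le F(\bx)\le C$ for all $\bx\in D_{1/8}$.
\end{lemma}
\begin{proof}
Let $\mathcal I=\int G_\alpha^{-1}\,\ud\nu\in(0,\infty]$. Use (D2), the bound $|\langle\xi,\by\rangle|\le|\bx||\by|$ and polar coordinates. We see that $\E_{\bx}[1/G_\alpha(\bX_t)]$ lies between the two numbers
\[c\,t^{-\Lambda/2}\,\mathcal I\int_0^\infty s^{\Lambda-1-A_p}\exp\left(-\frac{(s\pm|\bx|)^2}{2\kappa t}\right)\ud s.\]
By~\eqref{eqn::htransform}, this expectation equals $\QQ_\alpha(\bx)[T>t]/G_\alpha(\bx)$, which is finite. Hence $\mathcal I<\infty$ and $\Lambda>A_p$. Consequently, for each fixed $t>0$, the expectation is bounded above and below by positive constants, uniformly in $\bx\in D_1$.

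For the lower bound we follow~\cite{HWY23}. Proposition~\ref{prop::commontime}(ii) and~\eqref{eqn::hull} give $\{T>1\}\subset E_1$. So $F(\bx)\ge\E_{\bx}[1/G_\alpha(\bX_1)]\ge c$.

For the upper bound, apply Lemma~\ref{lem::meanvalue} with $R=1$, $r=1/4$ and $t=1/(64p)$. Since $F(\by;V)\le1/G_\alpha(\by)$, we get
\[F(\bx)\le\E_{\bx}\left[1/G_\alpha(\bX_{\sigma_{1/4}})\right]+\E_{\bx}\left[1/G_\alpha(\bX_t)\right].\]
The first term is at most $C\mathcal I$ by Lemma~\ref{lem::exit}, and the second was bounded above.
\end{proof}

\subsection{The expansion}

\begin{proof}[Proof of Theorem~\ref{thm::expansion}]
Fix $m\ge1$ and set $N=4m+3$. Let $r>0$ be small, and put
\[\tau=\sigma_r\wedge r,\qquad \rho=r+2\sqrt{pr}\le C\sqrt r.\]
We approximate $F$ on $D_{r^2}$ by a polynomial, by replacing $g_\tau$ in~\eqref{eqn::meanvalue} with its truncation.

\smallskip\noindent\emph{Step 1: truncation.}
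Start from $\bx\in D_r$. Then $K_\tau\subset\overline{B_\rho}$ by~\eqref{eqn::radius}. By~\eqref{eqn::area}, on $\{|z|\ge1/2\}$ the maps $g_\tau$ and $\phi_{J_\tau}$ differ by at most $C\rho^{N+1}$. Both have real coefficients and are within $C\rho^2$ of the identity there in the $C^1$ norm. Hence, for small $r$ and a deterministic $\eps=C\rho^{N+1}\le C'r^{2m+2}$,
\begin{equation}\label{eqn::inclusion}
g_\tau(V_{1+\eps})\subset\phi_{J_\tau}(V_1)\subset g_\tau(V_{1-\eps})\subset V_{1/2}.
\end{equation}
For $|\by|=r$, define
\[\Phi(\by,a)=\begin{cases}F(\by;\phi_a(V_1)),&\text{if }a_2\le2pr\text{ and }|a_k|\le\rho^k\text{ for all }2\le k\le N,\\ 0,&\text{otherwise}.\end{cases}\]
By~\eqref{eqn::scaling} and Lemma~\ref{lem::bounds}, we have $F(\by;V_{1/2})\le C$ for $|\by|\le r$. So $\Phi$ is bounded by a constant independent of $r$. It is Borel, since $F(\by;\phi_a(V_1))$ is lower semicontinuous by Lemma~\ref{lem::continuity}.

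Recall that the first coordinate of $J_{\sigma_r}$ is $2p\sigma_r$. Therefore
\[u(\bx):=\E_{\bx}\left[\Phi(\bX_{\sigma_r},J_{\sigma_r})\right]=\E_{\bx}\left[F(\bX_\tau;\phi_{J_\tau}(V_1));\ \sigma_r\le r\right].\]
Combining Lemma~\ref{lem::meanvalue} for $R=1\pm\eps$ with~\eqref{eqn::inclusion} and~\eqref{eqn::exittail}, we obtain
\[F(\bx;V_{1+\eps})-Ce^{-c/r}\le u(\bx)\le F(\bx;V_{1-\eps}),\qquad\bx\in D_r.\]
By~\eqref{eqn::scaling}, this implies that for $\bx\in D_{r/2}$,
\begin{equation}\label{eqn::sandwich}
(1-\eps)^{A_p}\,u((1-\eps)\bx)\le F(\bx)\le(1+\eps)^{A_p}\left(u((1+\eps)\bx)+Ce^{-c/r}\right).
\end{equation}

\smallskip\noindent\emph{Step 2: polynomial approximation at one scale.}
Apply Proposition~\ref{prop::key} with $2m+2$ in place of $m$. It gives a symmetric polynomial $P^r$ of degree less than $2m+2$ such that, on $D_r$,
\[|P^r|\le C,\qquad |u(\bx)-P^r(\bx)|\le C(|\bx|/r)^{2m+2}.\]
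The first bound implies $|P^r((1\pm\eps)\bx)-P^r(\bx)|\le C\eps$ on $D_r$. Inserting these estimates into~\eqref{eqn::sandwich}, we find
\begin{equation}\label{eqn::onescale}
\sup_{D_{r^2}}|F-P^r|\le Cr^{2m+2}.
\end{equation}

\smallskip\noindent\emph{Step 3: summation over scales.}
Choose $k_0\ge2$ so that~\eqref{eqn::onescale} holds for $r\le2^{-k_0}$. Set $h_k=P^{2^{-k}}$ for $k\ge k_0$ and $h_k=0$ for $k<k_0$. Let $f=F\mathbf 1_{D_{1/8}}$. By~\eqref{eqn::onescale} and Lemma~\ref{lem::bounds}, we have $|f-h_k|\le Cr_k^{m+1}$ on $D_{r_k}$ for all $k$.

Thus $h_k-h_{k-1}$ is a symmetric polynomial of bounded degree which is $O(r_k^{m+1})$ on $D_{r_k}$. It follows that $\|h_k-h_{k-1}\|_{m,r_k}\le Cr_k^{m+1}$. Lemma~\ref{lem::summation} yields a symmetric polynomial $P$ of degree less than $m$ with
\[F(\bx)=P(\bx)+O(|\bx|^m),\qquad\bx\in D_{1/8}.\]
Since $\LX_p$ is an open cone, the homogeneous components of $P$ are determined by $F$ and do not depend on $m$. The constant term $C_\alpha=P(0)$ is positive by Lemma~\ref{lem::bounds}. We write the component of degree $k$ as $C_\alpha P_{\alpha,k}$.

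By~\eqref{eqn::scaling}, the probability $\QQ_\alpha(\bx)[E_R]$ has the expansion on the right-hand side of~\eqref{eqn::expansion}. The event in~\eqref{eqn::expansion} contains $E_R$, and it is almost surely contained in $E_{R'}$ for every $R'<R$. Letting $R'\uparrow R$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm::subset}}
\label{sec::subset}

\begin{proof}[Proof of Theorem~\ref{thm::subset}]
Let $E^S_R$ be the event that every curve with link in $S$ meets $V_R$. As at the end of the previous proof, it suffices to treat this event. In this proof, constants may depend on $\bx$. We use downward induction on the size of $S$. The case $S=\alpha$ is Theorem~\ref{thm::expansion}.

Suppose $S\ne\alpha$, and let $\mathcal G$ be generated by the curves whose links are not in $S$. Let $H$ be the random variable whose expectation is~\eqref{eqn::Green_subset}, and set $\rho=\max(|\bx|,\sup_{z\in K}|z|)$, which is almost surely finite.

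If a coordinate of $\bx_S$ lies in $\overline K$, then its curve stays in $\overline{B_\rho}$, and $H=0$. Otherwise, by (P2), the images under $g_K$ of the curves of $S$ have conditional law $\QQ_S(g_K(\bx_S))$. By~\eqref{eqn::hull}, we have $|g_K(\bx_S)|\le4\sqrt p\,\rho$, and $V_{R+3\rho}\subset g_K(V_R)\subset V_{R-3\rho}$ for $R>3\rho$.

Theorem~\ref{thm::expansion} is uniform in the marked points. Hence there is a constant $L\ge1$ such that, in both cases,
\begin{equation}\label{eqn::conditional}
\QQ_\alpha(\bx)\left[E^S_R\mid\mathcal G\right]=C_SHR^{-A_q}\left(1+O(\rho/R)\right)\qquad\text{on }\{R\ge L\rho\}.
\end{equation}
The implicit constant is deterministic, and we choose $L$ so that the error term is at most $1/2$ in absolute value.

If $\rho>s\ge|\bx|$, then some curve with link outside $S$ meets $V_s$. The induction hypothesis, applied to $S$ with one more link, gives
\begin{equation}\label{eqn::onemore}
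\QQ_\alpha(\bx)\left[E^S_s,\ \rho>s\right]\le Cs^{-A_{q+2}},\qquad s\ge|\bx|.
\end{equation}
Taking $R=2Ls$ in~\eqref{eqn::conditional}, we deduce
\[\E_\alpha[H;\ s<\rho\le2s]\le Cs^{A_q}\,\QQ_\alpha(\bx)\left[E^S_{2Ls},\ \rho>s\right]\le Cs^{A_q-A_{q+2}}.\]
Taking $R=L|\bx|$ in~\eqref{eqn::conditional} shows that $H$ is bounded on $\{\rho=|\bx|\}$. Since $q\ge2$ and $\kappa<8$,
\[A_{q+2}-A_q=\frac{4q+8-\kappa}{\kappa}>1.\]
Summing over dyadic $s$ therefore gives $\E_\alpha[H\rho]<\infty$. In particular, $G_{\alpha,S}(\bx)=\E_\alpha[H]$ is finite.

Now split $E^S_R$ according to whether $\rho\le R/L$. By~\eqref{eqn::conditional} and~\eqref{eqn::onemore},
\[\QQ_\alpha(\bx)\left[E^S_R\right]=C_SR^{-A_q}\,\E_\alpha\left[H(1+O(\rho/R));\ \rho\le R/L\right]+O\left(R^{-A_{q+2}}\right).\]
As $\E_\alpha[H;\ \rho>R/L]\le L\,\E_\alpha[H\rho]/R$, this proves~\eqref{eqn::subset}.

Finally, suppose that no link outside $S$ surrounds a link of $S$. Apply (P3) to thin neighborhoods of the hyperbolic geodesics that realize $\alpha$. With positive probability, no coordinate of $\bx_S$ lies in $\overline K$. Hence $G_{\alpha,S}(\bx)>0$.
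\end{proof}

\end{document}
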